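# Surface order large deviations for 2D FK-percolation without renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Couronné and Messikh on the largest cluster of supercritical FK-percolation in a square. It covers every $q\ge 1$, every boundary condition and the whole range of $p$ of the original result. It uses neither a block process nor a mixing theorem, only the exponential decay of dual connectivities in infinite volume and textbook properties of FK measures.

## 1. Introduction and statement of results

In this paper we give an elementary proof of the surface order large deviation estimate of Couronné and Messikh [8] for FK-percolation on $\mathbb Z^2$.

For planar Bernoulli percolation, estimates of this order go back to Durrett and Schonmann [10], and to the study of dual contours by Alexander, Chayes and Chayes [3]. Pisztora [17] obtained them for FK-percolation in dimension three and higher by a block renormalization, which [8] carries over to the plane. The proof in [8] starts from Alexander's theorems on weak mixing and on exponential decay in finite boxes [1, 2]. It then builds a process of good blocks, compares it with independent percolation through [15], and applies the high density estimate of Deuschel and Pisztora [9]. Other proofs of the mixing input have since been found [6, 7, 16], but recent surface order bounds for related models, such as those of [14], still go through coarse graining.

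Our aim is to do without the renormalization and the four results [1, 2, 9, 15]. The main point is the following. A dual cluster of diameter $d\le n$ encloses at most $d^2$ sites, and $d^2/n\le d$. Hence the enclosed area, *divided by $n$*, has an exponential moment, and Markov's inequality gives a bound of surface order for holes of all sizes at once. It remains to cross four strips under free boundary conditions. For this we show that, at a fixed depth $k$, the boundary condition costs only a factor $e^{\eta n}$. The last $k$ steps to the boundary are then handled by Jensen's inequality.

Several ingredients are borrowed. Lemma 2 is the usual argument for volume order deviations, as in [10, 17]. Lemma 3 is a variant of an argument of Messikh, published in the appendix of [6] and in [7], where the underlying trick is attributed to Barbato. That argument cuts the boundary cluster along a random layer at macroscopic depth, whereas we use one fixed layer at bounded depth. Lemma 4 rests on the remark, familiar from Grimmett and Marstrand [13], that a very likely connection has many endpoints. Revealing clusters one at a time, as in Lemma 6, is a standard substitute for the BK inequality, and the separation of large and small contours is classical, see [3].

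### 1.1. Statement of results

Let $B(n)=(-n/2,n/2]^2\cap\mathbb Z^2$. We write $\mathcal R(p,q,B(n))$ for the family of FK measures on $B(n)$ whose boundary condition is an arbitrary partition of the boundary. Let $\Phi_\infty^{p,q}$ be the infinite volume measure and let $\theta=\Phi^{p,q}_\infty[0\leftrightarrow\infty]$. With $|\cdot|$ the $\ell^1$ norm, set
$$
p_g=\sup\big\{p:\ \exists c>0\ \ \forall x,y\in\mathbb Z^2\quad \Phi^{p,q}_\infty[x\leftrightarrow y]\le e^{-c|x-y|}\big\},
\qquad
\widehat p=\frac{q(1-p)}{p+q(1-p)},
$$
and let $\widehat p_g$ be the image of $p_g$ under $p\mapsto\widehat p$. Beffara and Duminil-Copin [4] proved that $\widehat p_g$ is the critical point $p_c(q)$. We do not use this.

A cluster of $B(n)$ is *crossing* if it meets the four faces. It is *$l$-intermediate* if its diameter exceeds $l$ and its volume is not maximal. The event $K(n,\varepsilon,l)$ requires that

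- exactly one cluster $C_m$ has maximal volume, and $C_m$ is crossing;
- $n^{-2}|C_m|\in(\theta-\varepsilon,\theta+\varepsilon)$;
- the $l$-intermediate clusters contain fewer than $\varepsilon n^2$ sites in total.

**Theorem 1.** *Let $q\ge1$, $\widehat p_g<p<1$ and $0<\varepsilon<\theta/2$. There exist $L$ and $c>0$ such that, for all large $n$ and all $\Phi\in\mathcal R(p,q,B(n))$,*
$$
(1-p)^n\le\Phi\big[K(n,\varepsilon,L)^c\big]\le e^{-cn}.
$$

Taking logarithms gives Theorem 1 of [8], with either the infimum or the supremum over boundary conditions.

### 1.2. Organization of the paper

Section 2 fixes the notation and lists the standard facts that we use. Section 3 deals with crossings of strips, and Section 4 with the area enclosed by large dual clusters. Theorem 1 is proved in Section 5.

## 2. Preliminaries

In this section we collect everything that is used without proof. The facts about FK measures are in [12, Chapters 3–6], and those about planar topology are in [11, Chapter 11].

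**Geometric objects.** We translate $B(n)$ to $B=\{1,\dots,n\}^2$ and put $B_k=\{k+1,\dots,n-k\}^2$, so that $|B\setminus B_k|\le4kn$. For a set $V$ of vertices, $\partial V$ is its inner vertex boundary and $\mathbb E(V)$ is the set of edges with both ends in $V$. Diameters are measured in the sup norm. The clusters of $B$ are formed by the open edges of $\mathbb E(B)$, without regard to the boundary condition.

The parameters $q\ge1$ and $p\in(\widehat p_g,1)$ are fixed. We abbreviate $\mathcal R=\mathcal R(p,q,B)$ and $\Phi_\infty=\Phi_\infty^{p,q}$, and we write $\Phi^f$ for the free measure on $B$. The letter $c$ denotes positive constants which may change from line to line, and which depend neither on $n$ nor on the boundary condition. Expectations are written $\Phi[X]$.

**FK measures.** On a finite graph, the FK measure gives a configuration $\omega$ a probability proportional to
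$$
p^{\#\text{open edges}}\,(1-p)^{\#\text{closed edges}}\,q^{\mathrm{cl}(\omega)} .
$$
Here $\mathrm{cl}(\omega)$ is the number of clusters after identifying the vertices wired by the boundary condition. We use three properties.

- *Markov property.* Given the states of some edges, the remaining edges follow an FK measure. Two vertices are wired in it when the given open edges and the original wiring join them.
- *Monotonicity.* Wiring more vertices increases the measure stochastically. The free measure on a finite subgraph of the lattice is dominated by the infinite volume measure with the same parameters.
- *Finite energy.* Given all other edges, an edge is open with probability between $\rho=p/(p+q(1-p))$ and $p$.

**Planar duality.** The dual edge crossing $e$ is declared open when $e$ is closed. This defines a configuration $\widehat\omega$. The vertices of the planar dual $\widehat B$ of $B$ are the outer face $o$ and the bounded faces, which we identify with their centres in $\mathbb Z^2+(\frac12,\frac12)$. Under $\Phi^f$, the law of $\widehat\omega$ is the FK measure on the graph $\widehat B$ with parameters $(\widehat p,q)$ and no wiring.

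Our hypothesis says that $\widehat p<p_g\le p_c(q)$. So the infinite volume measure is unique at $\widehat p$, and by duality at $p$. In particular, the free and the wired measures on $\{-k,\dots,k\}^2$ both converge to $\Phi_\infty$ as $k\to\infty$. Under $\Phi_\infty$, the law of $\widehat\omega$ is $\Phi_\infty^{\widehat p,q}$. By the definition of $p_g$ and monotonicity in $p$, there is $\gamma>0$ such that, for all dual vertices $u,v$,
$$
\Phi_\infty[u\text{ and }v\text{ are joined by an open dual path}]\le e^{-\gamma|u-v|}.\tag{1}
$$
Consequently, under $\Phi_\infty$, the diameter $D$ of the dual cluster of a given dual vertex has an exponential tail.

A rectangle with no open left–right crossing has an open dual top–bottom crossing. A finite cluster is surrounded by an open dual circuit, each edge of which crosses an edge incident to the cluster [11, Proposition 11.2].

**Azuma–Hoeffding inequality.** A sum of at most $m$ martingale differences, each bounded by $1$ in absolute value, exceeds $a$ in absolute value with probability at most $2e^{-a^2/(2m)}$.

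## 3. Connectivity in boxes

In this section we show that strips are crossed from one face of $B$ to the opposite one, up to a probability of surface order. We begin with a concentration bound for local events. The translate of an event $A$ by $x$ is written $A+x$.

**Lemma 2.** *Let $A$ be an increasing or decreasing event that depends on finitely many edges, and let $\eta>0$. For every large enough $k$ there is $c>0$ such that, for all $n$, all $\Phi\in\mathcal R$ and all $S\subset B_k$,*
$$
\Phi\Big[\,\Big|\sum_{x\in S}1_{A+x}-|S|\,\Phi_\infty[A]\Big|>\eta|S|\,\Big]\le c^{-1}e^{-c|S|}.
$$

*Proof.* Take $k$ so large that $A$ depends only on the edges of $\Lambda=\{-k,\dots,k\}^2$, and that its free and wired probabilities in $\Lambda$ are within $\eta/2$ of $\Phi_\infty[A]$. Split $S$ into its $s=(2k+1)^2$ residue classes modulo $2k+1$.

Within one class, the boxes $x+\Lambda$ are disjoint and contained in $B$. Reveal them one after another. By the Markov property and monotonicity, the conditional probability of each $A+x$ is within $\eta/2$ of $\Phi_\infty[A]$. By the Azuma–Hoeffding inequality, the sum of the indicators over the class is within $\eta|S|/(2s)$ of the sum of these conditional probabilities, except with probability $2e^{-\eta^2|S|/(8s^2)}$. Now add up the $s$ classes. $\square$

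The next lemma compares $\Phi^f$ with $\Phi_\infty$ at a bounded distance from the boundary.

**Lemma 3.** *For every $\eta>0$ there exist $k\ge1$ and $c>0$ such that, for all large $n$ and every decreasing event $A$ depending only on $\mathbb E(B_k)$,*
$$
\Phi^f[A]\le e^{\eta n}\,\Phi_\infty[A]+e^{-cn}.
$$

*Proof.* Choose $\eta'>0$ with $q^{8\eta'}\le e^{\eta}$. Let $H$ be the event that an open dual path joins $(\frac12,\frac12)$ to a dual vertex at sup-distance $r$. By (1) we can fix $r$ so that $\Phi_\infty[H]\le\eta'$. Take $j>r$ large enough for Lemma 2 to apply to $H$ and $\eta'$ in $B_j$. Put $k=j+1$ and $I=B_j+(\frac12,\frac12)$. Then $A$ is an increasing event for $\widehat\omega$ which depends only on $\mathbb E(I)$.

Let $W$ be the set of vertices of $\widehat B$ joined to $o$ by an open dual path that uses no edge of $\mathbb E(I)$, and let $N=|W\cap I|$. If $x+(\frac12,\frac12)\in W\cap I$, then $x\in\partial B_j$ and $H+x$ occurs. Since $n\le|\partial B_j|\le4n$ for large $n$, Lemma 2 gives
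$$
\Phi^f[N>8\eta' n]\le e^{-cn}.\tag{2}
$$

Condition on $W$ and on the states of the dual edges outside $\mathbb E(I)$ that have an end in $W$. For each set $W_0$, the event $\{W=W_0\}$ depends only on the edges so revealed, so the Markov property applies. The unrevealed edges form a subgraph $G$ of the dual lattice which contains $\mathbb E(I)$ and meets $W$ exactly in $W\cap I$. The revealed open edges have both ends in $W$, and they connect $W$. Therefore the conditional law of $\widehat\omega$ on $G$ is the FK measure in which the $N$ vertices of $W\cap I$ are wired together and all others are free.

This wiring lowers $\mathrm{cl}$ by an amount between $0$ and $N$. So the conditional law has density at most $q^N$ with respect to the free measure on $G$. By monotonicity, the conditional probability of $A$ is at most $q^N\Phi_\infty[A]$. Together with (2), this proves the lemma. $\square$

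We now cover the last $k$ steps. Given an interval $J\subset\{1,\dots,n\}$, let $h(a,b)$ be the $\Phi^f$-probability that the rectangle $[a,b]\times J$ has no open left–right crossing.

**Lemma 4.** *For every $k\ge1$ there is $\alpha=\alpha(p,q,k)>0$ such that, for all $n\ge2k+3$ and all $J$,*
$$
h(1,n)\le h(k+1,n-k)^{\alpha}.
$$

*Proof.* Let $k+3\le b\le n$ and condition on the edges of $Q=[k+2,b]\times J$. Let $N$ be the number of sites on the left side of $Q$ that are joined inside $Q$ to its right side.

If the $N$ edges immediately to the left of these sites are closed, then $[k+1,b]\times J$ is not crossed. If one of the $N$ horizontal segments leading from these sites to the left face of $B$ is open, then $[1,b]\times J$ is crossed. These segments are disjoint and have $k+1$ edges each. By finite energy,
$$
h(k+1,b)\ge\Phi^f\big[(1-p)^N\big],\qquad h(1,b)\le\Phi^f\big[(1-\rho^{k+1})^N\big].
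$$
Since $0<\rho^{k+1}\le p<1$, we can write $1-\rho^{k+1}=(1-p)^\beta$ with $\beta\in(0,1]$. Jensen's inequality gives $h(1,b)\le h(k+1,b)^\beta$. We use this with $b=n$, and then its mirror image with $b=n-k$:
$$
h(1,n)\le h(k+1,n)^\beta\le h(k+1,n-k)^{\beta^2}.\qquad\square
$$

For $0<\delta<1/4$, put $m=\lfloor\delta n\rfloor$, $J_1=\{m+1,\dots,2m\}$ and $J_2=\{n-2m+1,\dots,n-m\}$. Let $F(\delta)$ be the event that each of the four strips $[1,n]\times J_i$ and $J_i\times[1,n]$, $i=1,2$, is crossed lengthwise by an open path.

**Proposition 5.** *For every $\delta\in(0,1/4)$ there is $c>0$ such that $\Phi^f[F(\delta)^c]\le e^{-cn}$ for all large $n$.*

*Proof.* By symmetry it is enough to bound $h(1,n)$ for $J=J_1$. Let $k$ be given by Lemma 3 for $\eta=\gamma\delta/2$. For large $n$, the rectangle $[k+1,n-k]\times J_1$ lies in $B_k$. If it is not crossed, then an open dual path joins two vertices at distance at least $m$, and there are at most $n^2$ choices for this pair. By (1) and Lemma 3,
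$$
h(k+1,n-k)\le e^{\gamma\delta n/2}\,n^2e^{-\gamma m}+e^{-cn}.
$$
The right side decays exponentially in $n$. By Lemma 4, so does $h(1,n)$. $\square$

## 4. The area of the holes

In this section we bound the area that large dual clusters can enclose. A cluster of $\widehat\omega$ in $\widehat B$ is called *inner* if it does not contain $o$. We set
$$
\Sigma_L=\sum_{\Gamma\text{ inner},\ \operatorname{diam}\Gamma>L}(\operatorname{diam}\Gamma)^2 .
$$

**Lemma 6.** *There is $t>0$ such that, for every $\eta>0$, every large enough $L$ and all $n$,*
$$
\Phi^f[\Sigma_L\ge\eta n^2]\le e^{-t\eta n/2}.
$$

*Proof.* Since $D$ has an exponential tail, we can fix $t>0$ with $\Phi_\infty[D^2e^{tD}]<\infty$. Put $g(d)=d^2e^{td}1_{\{d>L\}}$, a nondecreasing function. For $L$ large enough, $\Phi_\infty[g(D)]\le\eta/2$.

List the bounded faces of $B$ as $u_1,u_2,\dots$; there are fewer than $n^2$ of them. Reveal in turn the dual clusters of $o,u_1,u_2,\dots$, each with all the dual edges touching it. Let $\mathcal F_i$ be the information available just before the turn of $u_i$. Put $D_i=0$ if $u_i$ lies in a cluster already revealed, and otherwise let $D_i$ be the diameter of its cluster. Then
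$$
\Sigma_L=\sum_iD_i^2\,1_{\{D_i>L\}} .
$$

All dual edges leaving the revealed clusters are closed, and $o$ belongs to one of these clusters. So, given $\mathcal F_i$, the unrevealed edges follow the free measure on a subgraph of the dual lattice. By monotonicity,
$$
\Phi^f[g(D_i)\mid\mathcal F_i]\le\Phi_\infty[g(D)]\le\eta/2 .
$$
Using $e^y\le1+ye^y$ and $D_i\le n$, we obtain
$$
\Phi^f\Big[\exp\Big(\frac tn D_i^2\,1_{\{D_i>L\}}\Big)\,\Big|\,\mathcal F_i\Big]\le1+\frac tn\,\Phi^f[g(D_i)\mid\mathcal F_i]\le\exp\Big(\frac{t\eta}{2n}\Big).
$$
Successive conditioning gives $\Phi^f[e^{t\Sigma_L/n}]\le e^{t\eta n/2}$, and Markov's inequality finishes the proof. $\square$

## 5. Proof of the surface order large deviations

In this section we deduce Theorem 1 from two lemmas. The first one counts the sites in large clusters. Let $M_L$ be the number of sites of $B$ whose cluster has diameter greater than $L$.

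**Lemma 7.** *For every $\eta>0$ and every large enough $L$ there is $c>0$ such that, for all large $n$ and all $\Phi\in\mathcal R$,*
$$
\Phi\big[\,|M_L-\theta n^2|\ge\eta n^2\,\big]\le e^{-cn^2}.
$$

*Proof.* Let $A$ be the event that the cluster of the origin has diameter greater than $L$. It is increasing and depends only on the edges of $\{-L-1,\dots,L+1\}^2$. For $L$ large enough, $|\Phi_\infty[A]-\theta|\le\eta/3$. Apply Lemma 2 to $A$, with $\eta/3$ in place of $\eta$, some $k>L$, and $S=B_k$. The remaining $|B\setminus B_k|\le4kn$ sites contribute an error smaller than $\eta n^2/3$ when $n$ is large. $\square$

The second lemma says that most of these sites belong to a single cluster. Let $V(\eta)$ be the event that $B$ has a crossing cluster with more than $(\theta-\eta)n^2$ sites.

**Lemma 8.** *For every $\eta\in(0,1)$ there is $c>0$ such that $\Phi[V(\eta)^c]\le e^{-cn}$ for all large $n$ and all $\Phi\in\mathcal R$.*

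*Proof.* The event $V(\eta)$ is increasing, so we may assume that $\Phi=\Phi^f$. Put $\delta=\eta/24$ and $m=\lfloor\delta n\rfloor$. Take $L$ large enough for Lemmas 6 and 7 to hold with $\eta/3$. By these lemmas and Proposition 5, outside an event of probability at most $e^{-cn}$,
$$
F(\delta)\text{ occurs},\qquad\Sigma_L<\eta n^2/3,\qquad M_L>(\theta-\eta/3)n^2.\tag{3}
$$

Assume (3). Each of the two horizontal crossings meets each of the two vertical ones. So all four belong to one crossing cluster $C$, and their union contains an open circuit $\sigma$ surrounding $B_{2m}$.

Let $x\in B_{2m}\setminus C$ be a site whose cluster $C_x$ has diameter greater than $L$. This cluster lies strictly inside $\sigma$, so it avoids $\partial B$. It is therefore surrounded by an open dual circuit whose edges cross edges incident to $C_x$. Open dual edges cannot cross $\sigma$, so the dual cluster $\Gamma$ of this circuit lies inside $\sigma$, and is inner. The smallest axis-parallel rectangle containing $\Gamma$ contains $C_x$. Hence $\operatorname{diam}\Gamma>L$. The corners of this rectangle are dual vertices, so it contains at most $(\operatorname{diam}\Gamma)^2$ sites.

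It follows that there are at most $\Sigma_L$ such sites $x$. Since $|B\setminus B_{2m}|\le8\delta n^2=\eta n^2/3$,
$$
|C|\ge M_L-|B\setminus B_{2m}|-\Sigma_L>(\theta-\eta)n^2.\qquad\square
$$

*Proof of Theorem 1.* We start with the upper bound. Fix $L$ as in Lemma 7 for $\eta=\varepsilon/2$. By Lemmas 7 and 8, for every $\Phi\in\mathcal R$, outside an event of probability at most $e^{-cn}$ there is a crossing cluster $C$ with
$$
(\theta-\varepsilon/2)n^2<|C|\le M_L<(\theta+\varepsilon/2)n^2 .
$$
The middle inequality holds because $\operatorname{diam}C=n-1>L$.

The other clusters of diameter greater than $L$ contain $M_L-|C|<\varepsilon n^2$ sites in total. This is less than $|C|$, since $\varepsilon<\theta/2$. A cluster of diameter at most $L$ has at most $(L+1)^2$ sites, which is also less than $|C|$ for large $n$. Thus $C$ is the only cluster of maximal volume, and $K(n,\varepsilon,L)$ occurs.

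For the lower bound we argue as in [8]. By finite energy, the $n$ edges between the first two columns of $B$ are all closed with probability at least $(1-p)^n$. In that case no cluster is crossing. $\square$
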